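# A short proof of Herscovich's theorem on the Yoneda A∞-algebra of a multi-Koszul algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herscovich determined all the A∞-operations on the Yoneda algebra of a multi-Koszul algebra. We give a short, self-contained proof. A lemma of linear algebra reduces all the Stasheff identities to one calculation in two noncommuting variables. Applying a derivation to the same identity gives an explicit A∞-quasi-isomorphism to the endomorphism algebra of the multi-Koszul resolution. No finiteness hypothesis is needed.

## 1. Introduction

### 1.1 Definitions

Let $k$ be a field and $V=\bigoplus_{w\ge1}V_w$ a graded vector space. We call this grading the *weight* (or Adams degree). It produces no signs and need not agree with tensor length. Let $T$ be the tensor algebra of $V$, with augmentation ideal $T_+$. Products and powers of subspaces are taken inside $T$.

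Every connected graded algebra has a presentation $A=T/I$ with $I=TRT$, where $R\subset T_+^2$ is weight-graded and
$$R\cap(T_+RT+TRT_+)=0.\tag{1}$$

Following [H, §3.2], put $J_0=k$. Given $J_0,J_2,\dots,J_{2i}$ and $N\ge1$, let $W_{i,N}$ be the intersection of all products, in any order, of $N$ factors $V$ and of factors $J_{2i_1},\dots,J_{2i_r}$ with $i_1+\dots+i_r=i$. Put
$$J_{2i+1}=VJ_{2i}\cap J_{2i}V,\qquad J_{2i+2}=R^{i+1}\cap\sum_{N\ge1}W_{i,N}.$$
Thus $J_1=V$ and $J_2=R$.

For $\alpha=(a_1,\dots,a_N)$ write $J_\alpha=J_{a_1}\cdots J_{a_N}$. Let $O(N,n)$ be the set of $N$-tuples of odd positive integers with sum $n+N-2$. It is empty unless $n$ is even and positive. Section 2 proves the following facts, which are needed to state the theorem.

* Multiplication identifies $J_{a_1}\otimes\dots\otimes J_{a_N}$ with $J_\alpha$, and $T\otimes J_n$ with $TJ_n$.
* We have $J_n\subset T_+J_{n-1}$, and $J_{a+b}\subset J_aJ_b$ when $ab$ is even.
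* Each $\omega\in J_{2i+2}$ is uniquely a finite sum $\sum_{N\ge2}\omega_N$ with $\omega_N\in W_{i,N}$. Moreover $\omega_N\in J_\alpha$ for all $\alpha\in O(N,2i+2)$.

The *multi-Koszul complex* $K$ has terms $K_n=A\otimes J_n=TJ_n/IJ_n$. Its differential $\delta$ is induced by the inclusion $TJ_n\subset TJ_{n-1}$. We have $\delta K\subset A_+K$, and $\delta^2=0$ because $J_n\subset RJ_{n-2}$. The algebra $A$ is *multi-Koszul* if the augmentation $\varepsilon:K\to k$ is a resolution.

Let $\mathcal E$ be the dg algebra spanned by the $A$-linear endomorphisms of $K$ that are homogeneous in degree and weight. Its differential is $\partial h=\delta h-(-1)^{|h|}h\delta$. When $K$ is a resolution, the *Yoneda A∞-algebra* $\operatorname{Ext}_A(k,k)$ is by definition a minimal A∞-algebra with a quasi-isomorphism to $\mathcal E$. It is unique up to isomorphism [Ka; Ke].

### 1.2 The theorem

Let $E^n$ be the graded dual of $J_n$, and let $E=\bigoplus_nE^n$. Given $f_l\in E^{a_l}$, let $f_1\cdots f_N$ be the functional $u_1\cdots u_N\mapsto\prod_l f_l(u_l)$ on $J_\alpha$. For $\omega\in J_n$ with $n=\sum_l a_l+2-N$, define
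$$m_N(f_1,\dots,f_N)(\omega)=\begin{cases}(f_1f_2)(\omega)&\text{if }N=2\text{ and }a_1a_2\text{ is even},\\ (-1)^{N(N+1)/2}(f_1\cdots f_N)(\omega_N)&\text{if }N\ge2\text{ and all }a_l\text{ are odd},\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
These are the operations $\iota^{\#}\circ c$ of [H], with their signs written out. In the second line, $c$ contributes $(-1)^{N(N-1)/2}$ and transposition contributes $(-1)^N$.

**Theorem.** *Let $A=T/I$ be as above.*

1. *The operations (2) make $E$ a minimal, weight-graded, augmented A∞-algebra.*
2. *Formula (7) below defines a strictly unital, weight-preserving A∞-morphism $\Phi:E\to\mathcal E$.*
3. *If $A$ is multi-Koszul, then $\Phi$ is a quasi-isomorphism. Hence $m_2$ is the Yoneda product, and $E\simeq\operatorname{Ext}_A(k,k)$ as weight-graded augmented A∞-algebras.*

This contains the main theorem of [H], namely Theorem 4.8 together with Theorem 4.1 and Proposition 4.4 (we use the arXiv numbering). The A∞-coalgebra identities for $\bigoplus J_n$ stated there are the transposes of those in part 1. Section 5 also recovers the Tor criterion of [H] and the generation of $E$ in degrees 1 and 2.

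### 1.3 Earlier work, and what is new

The quadratic case goes back to Priddy [P]. For Berger's $N$-Koszul algebras [B], the Yoneda product is described by Berger and Marconnet [BM, Prop. 3.1], and the A∞-structure by He and Lu [HL, Thm. 6.5]. Dotsenko and Vallette [DV] and Briggs and Gélinas [BG] treat this homogeneous case using twisting cochains. Herscovich and Rey [HR] allow finitely many relations of different lengths, with generators of weight one.

The only proof I know for general multi-Koszul algebras is that of [H], which assumes local finiteness. (I have not been able to consult the later paper [H′].) After its linear algebra, that proof has three stages:

* it computes the Yoneda product by lifting cocycles to chain maps;
* it checks the higher Stasheff identities in four cases, by comparing multi-index direct sum decompositions;
* it identifies the result with Ext by a criterion of Keller, which it deduces from bar–cobar comparison theorems of Prouté [Pr].

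The new contribution is a proof in which one identity, $d^2=0$, does the work of all three stages. The key is Lemma 2(d): one can compute $\omega_N$ from either end of $\omega$. This reduces $d^2=0$ to a calculation in two variables. The transpose of the identity gives part 1, its image under a derivation gives part 2, and part 3 is read off from one coefficient. Neither Keller's criterion nor any bar–cobar comparison or homotopy transfer is used.

The proof also gives slightly more. The quasi-isomorphism is explicit, local finiteness is unnecessary, and parts 1 and 2 hold for every connected graded algebra.

Some ingredients are borrowed. Lemma 1 and Lemma 2(a)–(c) occur in substance in [H], and are proved again here. The universal derivation (see [CQ]) and the description of A∞-modules by morphisms to endomorphism algebras (see [Ke]) are standard ideas. We verify what we need about them.

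## 2. Linear algebra

Call a subspace $U\subset T$ *free* if both multiplication maps $U\otimes T\to T$ and $T\otimes U\to T$ are injective. The spaces $k$ and $V$ are free. Subspaces and products of free spaces are free, and a product of free spaces is isomorphic to their tensor product.

If $U$ is free, then $TU=\bigoplus_NV^NU$ and $UT=\bigoplus_NUV^N$. Computing in $U\otimes T$ or in $T\otimes U$ also gives
$$PQ\cap P'Q'=(P\cap P')(Q\cap Q')\quad\text{if }P,P'\subset U\text{ or if }Q,Q'\subset U.\tag{3}$$

**Lemma 1.** *The space $R$ is free. Hence so is every $J_n$.*

*Proof.* Suppose $\sum_u r_uu=0$, where $u$ runs over words in a basis of $V$ and the $r_u\in R$ are not all zero. Choose a shortest word $u_0$ with $r_{u_0}\ne0$. Apply the linear map that deletes the suffix $u_0$ from a word and kills the words without this suffix. We get $r_{u_0}\in RT_+$, contradicting (1). The other side is symmetric. Finally, $J_{2i}\subset R^i$ and $J_{2i+1}\subset VR^i$. ∎

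For $r\in R$, let $r_N$ be its component in $V^N$. By Lemma 1 there are well-defined maps
$$\lambda_N:RT\to T,\quad ru\mapsto r_Nu,\qquad\qquad \rho_N:TR\to T,\quad ur\mapsto ur_N.$$
The map $\lambda_N$ is right $T$-linear and $\rho_N$ is left $T$-linear. Both vanish for $N<2$, and each family sums to the inclusion.

**Lemma 2.**

* **(a)** $W_{i,N}\subset J_\alpha$ *for all* $\alpha\in O(N,2i+2)$.
* **(b)** $J_n\subset T_+J_{n-1}\cap J_{n-1}T_+$ *for* $n\ge1$.
* **(c)** $J_{a+b}\subset J_aJ_b$ *if $ab$ is even.*
* **(d)** $\lambda_N=\rho_N$ *on $J_n$ for all $n\ge2$. If $\omega=\sum_N\omega_N\in J_{2i+2}$ with $\omega_N\in W_{i,N}$, their common value on $\omega$ is $\omega_N$.*

*Proof.* (a) Write $a_l=2i_l+1$. By definition, $W_{i,N}$ lies in each of the $2^N$ products whose $l$-th factor is $VJ_{2i_l}$ or $J_{2i_l}V$. Intersect these products one factor at a time, using (3).

(b) This is clear for odd $n$. By (a),
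$$W_{i,N}\subset V^{N-1}J_{2i+1}\cap J_{2i+1}V^{N-1}.$$
For even $n$ this proves (b) with $T$ in place of $T_+$, which is all we use in (c) and (d). The full statement then follows because (d) gives $\omega_1=0$.

(c) By symmetry assume $b=2j$. Let $U=R^i$ if $a=2i$, and $U=VR^i$ if $a=2i+1$. Then $J_a\subset U$ and $J_b\subset R^j$. By (b) and (3),
$$J_{a+b}\subset J_aT\cap UR^j\cap TJ_b=J_aR^j\cap TJ_b=J_aJ_b.$$

(d) By (c), $J_n\subset RJ_{n-2}\cap J_{n-2}R$, so both maps are defined on $J_n$.

Let $\omega\in J_{2i+2}$. Both $\lambda_N\omega$ and $\omega_N$ lie in $V^NJ_{2i}$, and both families sum to $\omega$. The sum of these spaces is direct, so $\lambda_N\omega=\omega_N$. Symmetrically, $\rho_N\omega=\omega_N$.

Now let $\omega\in J_{2i+3}=J_{2i+2}V\cap VJ_{2i+2}$. By the even case, $\lambda_N\omega\in W_{i,N}V$ and $\rho_N\omega\in VW_{i,N}$. Both spaces lie in $V^NJ_{2i}V$. Again both families sum to $\omega$ and the sum over $N$ is direct, so they agree. ∎

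From now on we write $\omega_N=\lambda_N\omega=\rho_N\omega$ for $\omega\in J_n$ and any $n\ge2$.

## 3. The basic identity

Let $G=\bigoplus_{n\ge0}J_n$ be the external direct sum, with $J_n$ in homological degree $n-1$. Note that $J_0$ is included. Let $\Omega$ be the tensor algebra of $G$. For $u\in J_\alpha$, write $[u]_\alpha$ for the corresponding element of $J_{a_1}\otimes\dots\otimes J_{a_N}\subset\Omega$.

Define a derivation $d$ of $\Omega$, of degree $-1$, by
$$d[\omega]_n=\sum_{\substack{a+b=n\\ ab\text{ even}}}(-1)^{a+1}[\omega]_{a,b}+\sum_{N\ge2}\ \sum_{\alpha\in O(N,n)}[\omega_N]_\alpha ,\tag{4}$$
where $a,b\ge0$.

**Proposition 3.** $d^2=0$.

*Proof.* We first treat a universal case. Take noncommuting letters $z_n$ of degree $n-1$, for $n\ge0$. Consider formal sums of words $z_\alpha=z_{a_1}\cdots z_{a_N}$ with coefficients in $\mathbb Z[t_2,t_3,\dots]$. Define $dz_n$ by (4), replacing $[\omega]_\alpha$ by $z_\alpha$ and $[\omega_N]_\alpha$ by $t_Nz_\alpha$. This gives a derivation on formal sums, since each word occurs in the differential of only finitely many words.

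Put
$$x=z_1+z_3+\cdots,\qquad y=z_0+z_2+\cdots,\qquad q=\sum_{N\ge2}t_Nx^N.$$
Then $x$ is even, $y$ is odd, and the definition of $d$ reads
$$dx=xy-yx,\qquad dy=q-y^2.$$
The Leibniz rule gives $dq=qy-yq=d(y^2)$, so $d^2y=0$. Also
$$d^2x=(xy-yx)y+x(q-y^2)-(q-y^2)x+y(xy-yx)=xq-qx=0.$$
Separating degrees, we get $d^2z_n=0$ for every $n$.

Now expand $d^2[\omega]_n$ in the same way. Applying the first sum of (4) to a tensor factor only cuts that factor in two. The underlying element of $T$, which is $\omega$ or some $\omega_N$, does not change.

The second sum of (4) applies only to a factor of even index, hence only to a factor of some $[\omega]_{a,b}$. On the left factor it replaces $\omega$ by $\lambda_N\omega$, because $\lambda_N$ is right $T$-linear. On the right factor it replaces $\omega$ by $\rho_N\omega$, because $\rho_N$ is left $T$-linear. By Lemma 2(d), the result is $\omega_N$ in both cases.

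So the expansion of $d^2[\omega]_n$ is that of $d^2z_n$, term by term and with the same signs, with $[\omega]_\alpha$ in place of $z_\alpha$ and $[\omega_N]_\alpha$ in place of $t_Nz_\alpha$. Its terms therefore cancel. ∎

## 4. Proof of the theorem

We use the Koszul sign rule for tensor products of maps, and the A∞-conventions of [H] and [Ke]. Let $sE$ be the suspension of $E$, so $|sf|=|f|-1$. Let $B=\bigoplus_{N\ge0}(sE)^{\otimes N}$, with the deconcatenation coproduct $\varphi\mapsto\sum\varphi'\otimes\varphi''$. Let $\beta$ be the coderivation of $B$ with components
$$\beta_N(sf_1\otimes\dots\otimes sf_N)=(-1)^{\sum_l(N-l)|f_l|}\,s\,m_N(f_1,\dots,f_N).$$

The Stasheff identities $\sum(-1)^{i+jl}m_{i+1+l}(1^{\otimes i}\otimes m_j\otimes1^{\otimes l})=0$ say that $\beta^2=0$. Given a map $F:B\to\mathcal E$ of degree one, the maps $\Phi_N=-F\circ s^{\otimes N}$, for $N\ge1$, form an A∞-morphism precisely when
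$$F(\beta\varphi)=\partial F(\varphi)+{\sum}'(-1)^{|\varphi'|}F(\varphi')F(\varphi'')\tag{5}$$
for all $\varphi$ of positive length. Here $\sum'$ omits the two terms with an empty factor.

### Part 1: transposing the identity

Regard $sf$, for $f\in E^n$, as the functional on $G$ that sends $[\omega]_n$ to $-f(\omega)$ and kills the other summands. Taking tensor products embeds $B$ in the dual of $\Omega$, and deconcatenation becomes the transpose of multiplication. We claim that
$$\beta\varphi=-(-1)^{|\varphi|}\,\varphi\circ d.\tag{6}$$

The signed transpose of a derivation is a coderivation. So it suffices to evaluate both sides on a generator $[\omega]_n$, for $\varphi=sf_1\otimes\dots\otimes sf_N$. In the table, $c$ is $(f_1f_2)(\omega)$ in the first three rows and $(f_1\cdots f_N)(\omega_N)$ in the last.

| degrees of the $f_l$ | degree of $\varphi$ | $\varphi(d[\omega]_n)$, from (4) | $(\beta_N\varphi)([\omega]_n)$, from (2) |
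|---|---|---|---|
| even, even | even | $c$ | $-c$ |
| even, odd | odd | $-c$ | $-c$ |
| odd, even | odd | $c$ | $c$ |
| all odd, $N\ge2$ | even | $(-1)^Nc$ | $-(-1)^Nc$ |

In all other cases both sides vanish. This proves (6), and Proposition 3 gives $\beta^2=0$.

By (2), $m_1=0$, the operations preserve weight, and $1\in E^0=k$ is a strict unit. Projection onto the weight-zero part $E^0$ is an augmentation.

### Part 2: differentiating the identity

Let $p:\Omega\to A$ be the algebra map with $p[v]_1=v$ that kills all other generators. Then $pd=0$. Indeed, for degree reasons it suffices to check this on $[r]_2$, where $pd[r]_2$ is the class of $\sum_Nr_N=r$ in $A$.

Identify $K$ with $A\otimes G$, keeping the differential $\delta$. This lowers all degrees by one and does not change $\mathcal E$. The space $K\otimes\Omega$ is an $A$–$\Omega$-bimodule. Define $D:\Omega\to K\otimes\Omega$ by
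$$D(g_1\cdots g_r)=\sum_{i=1}^r\big(p(g_1\cdots g_{i-1})\otimes g_i\big)\otimes g_{i+1}\cdots g_r\qquad(g_i\in G).$$
It satisfies $D(uu')=D(u)u'+p(u)D(u')$. Now define $\theta:K\to K\otimes\Omega$, the map $F:B\to\mathcal E$, and $\Phi$ by
$$\theta(a\otimes g)=a\,D(dg),\qquad F(\varphi)=(1\otimes\varphi)\,\theta,\qquad \Phi_N=-F\circ s^{\otimes N}.\tag{7}$$
The map $F$ has degree one and preserves weight.

Three properties of $\theta(1\otimes[\omega]_n)$ can be read off from (4).

* **(i)** Its component in $K\otimes1$ is $\delta(1\otimes\omega)$, so $F(1)=\delta$. Indeed, the terms that contribute are $[\omega]_{1,n-1}$ for odd $n$, and the $[\omega_N]_{1,\dots,1,n-1}$ for even $n>0$. All have sign $+$, and $\sum_N\omega_N=\omega$.
* **(ii)** The only term whose $\Omega$-factor involves $[1]_0$ is $(-1)^{n+1}(1\otimes[\omega]_n)\otimes[1]_0$.
* **(iii)** The only term in $K_0\otimes G$ is $-(1\otimes[1]_0)\otimes[\omega]_n$.

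Define an $A$-linear operator $\nabla$ on $K\otimes\Omega$ by
$$\nabla(e\otimes u)=\theta(e)u+(-1)^{|e|}e\otimes du.$$
We have $\nabla D=Dd$. The two maps agree on $1$ and on $G$, and since $pd=0$, both satisfy the rule
$$X(uu')=X(u)u'+(-1)^{|u|}D(u)\,du'+p(u)X(u').$$
Consequently $\nabla\theta(a\otimes g)=a\,D(d^2g)=0$. With $\mu$ the product of $\Omega$, this says
$$(1\otimes\mu)(\theta\otimes1)\theta+(1\otimes d)\theta=0.$$

Apply $1\otimes\varphi$. Since $\varphi\mu=\sum\varphi'\otimes\varphi''$ and $\theta$ is odd, we get
$$\sum(-1)^{|\varphi''|}F(\varphi')F(\varphi'')+F(\varphi\circ d)=0.$$
By (6), this is
$$F(\beta\varphi)=\sum(-1)^{|\varphi'|}F(\varphi')F(\varphi'').$$
By (i), the two terms with an empty factor add up to $\delta F(\varphi)+(-1)^{|\varphi|}F(\varphi)\delta=\partial F(\varphi)$. This proves (5), so $\Phi$ is an A∞-morphism.

By (ii), $\Phi_1(1)=\mathrm{id}_K$, and for $N\ge2$ the map $\Phi_N$ vanishes whenever an argument is $1$. Thus $\Phi$ is strictly unital.

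### Part 3: reading off one coefficient

Suppose $A$ is multi-Koszul. Since $\delta K\subset A_+K$, the complex $\operatorname{Hom}_A(K,k)$ of graded maps is $E$ with zero differential. As $K$ is a bounded-below complex of free modules, $\operatorname{Hom}_A(K,-)$ preserves quasi-isomorphisms. So $h\mapsto\varepsilon h$ is a quasi-isomorphism $\mathcal E\to E$. By (iii),
$$\varepsilon\,\Phi_1(f)=(-1)^nf\qquad(f\in E^n).$$
Hence $\Phi_1$ is a quasi-isomorphism. By (5) with $N=2$, it carries $m_2$ to the Yoneda product on cohomology.

Finally, $\Phi$ respects augmentations. It takes values in the augmented dg subalgebra of $\mathcal E$ spanned by $\mathrm{id}_K$ and the maps that strictly lower weight. This subalgebra is quasi-isomorphic to $\mathcal E$, because $H(\mathcal E)\cong E$ is spanned by the unit and classes of negative weight. Since $\Phi$ preserves weight and is strictly unital, it is an augmented quasi-isomorphism to this subalgebra. ∎

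## 5. The Tor criterion and generation in degrees 1 and 2

These are the other two principal results of [H] (Propositions 3.23 and 3.30). The second is proved there for finitely presented algebras, using a criterion of Cassidy and Shelton [CS].

**Proposition 4.** *Suppose that $A$ is finite-dimensional in each weight.*

1. *$A$ is multi-Koszul if and only if $\operatorname{Tor}^A_n(k,k)\cong J_n$ as graded vector spaces for all $n$. In particular, the property is left–right symmetric.*
2. *If $A$ is multi-Koszul, its Yoneda algebra is generated in degrees $1$ and $2$.*

*Proof.* 1. A multi-Koszul resolution is minimal, which gives one implication. For the other, let $Z_n$ and $Y_n$ be the cycles and boundaries in $K_n$ of the augmented complex.

We first show that $Z_n\subset A_+K_n$. This is clear for $n=0$. For $n\ge1$, a cycle is represented by some $\omega+u\in IJ_{n-1}$ with $\omega\in J_n$ and $u\in T_+J_n$. If $n=1$, then $\omega\in V\cap T_+^2=0$. If $n\ge2$, then Lemma 2, (3) and (1) give
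$$\omega\in RJ_{n-2}\cap(T_+R+IT_+)J_{n-2}=0.$$
This proves the inclusion. It follows that $\delta$ induces an isomorphism $J_{n+1}\cong Y_n/A_+Y_n$ for every $n$.

Suppose $A$ is not multi-Koszul, and take the least $n$ with $Y_n\ne Z_n$. Then $K_n\to\dots\to K_0\to k$ begins a minimal resolution, so $\operatorname{Tor}^A_{n+1}(k,k)\cong Z_n/A_+Z_n$. In the least weight where $Y_n$ and $Z_n$ differ, the spaces $A_+Y_n$ and $A_+Z_n$ still agree. In that weight, $\operatorname{Tor}^A_{n+1}(k,k)$ therefore has larger dimension than $J_{n+1}$.

The symmetry follows because the definition of the $J_n$ is left–right symmetric.

2. For $n\ge2$, the product $E^{n-2}\otimes E^2\to E^n$ is the transpose of the inclusion $J_n\subset J_{n-2}\otimes J_2$. These spaces are finite-dimensional in each weight, so the product is surjective. ∎
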